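\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\SPR}{\operatorname{SPR}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Gap Below Maximal CSP Non-redundancy\\ Is Exponentially Small}
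\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The non-redundancy (NRD) of a predicate $R \subseteq D^r$ is the largest number of $R$-constraints on $n$ variables none of which is implied by the others. Carbonnel proved that over every finite domain it is either $\Theta(n^r)$ or $O(n^{r-2^{1-r}})$. The true size of this gap in the exponent has remained open. It equals $1$ for Boolean predicates and for predicates of arity two, and no known example ruled out a gap of $1/2$ in every arity.

In this paper, we show that the gap is $2^{-\Theta(r)}$. For every large $r$, we construct a predicate of arity $r$ whose non-redundancy is $o(n^r)$ and yet $\Omega(n^{r-0.83^r})$. The same exponential decay follows for the corresponding dichotomy in CSP sparsification and, unless $\collapse$, for kernelization. A second construction, based on determinants, shows that the gap is at most $1/(r-1)$, which improves the previous bound in every arity $r \ge 4$.
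\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) with $n$ variables and a predicate of arity $r$ can have up to $n^r$ constraints. Several lines of research ask when a much smaller instance carries the same information. In \emph{kernelization}, one wants to shrink an instance in polynomial time while preserving its satisfiability~\cite{DvM14,CJP20,LW20,Car22}. In \emph{sparsification}, one wants a reweighted sub-instance on which every assignment keeps approximately the same value~\cite{KPS25,BG25}.

Both questions lead to the \emph{non-redundancy} $\NRD(R,n)$ of the predicate $R$, introduced by Bessiere, Carbonnel, and Katsirelos~\cite{BCK20}. This is the maximum size of an instance on $n$ variables in which no constraint is implied by the rest. Many kernels work by discarding implied constraints, and Brakensiek and Guruswami~\cite{BG25} proved that non-redundancy determines the optimal size of unweighted sparsifiers up to polylogarithmic factors. It has since been linked to streaming algorithms as well~\cite{SV26}. Its possible growth rates are very diverse. For instance, every rational number $\beta \ge 1$ occurs as an exponent~\cite{BGJLW25}.

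One of the few results that applies to every predicate is a dichotomy at the top of this range, due to Carbonnel~\cite{Car22}. Call $R \subseteq D^r$ \emph{$\OR_r$-free} if there are no two-element sets $D_1, \hdots, D_r \subseteq D$ with $|R \cap (D_1 \times \cdots \times D_r)| = 2^r-1$. If $R$ is not $\OR_r$-free, then $\NRD(R,n) = \Theta(n^r)$. If it is, then $\NRD(R,n) = O(n^{r-2^{1-r}})$. So a predicate which allows any savings at all allows polynomial savings. To measure how much is guaranteed, let
\[
    \gap(r) := \sup\bigl\{\eps : \NRD(R,n) = O_R(n^{r-\eps}) \text{ for every finite $D$ and $\OR_r$-free } R \subseteq D^r \bigr\}.
\]
Carbonnel's theorem says that $\gap(r) \ge 2^{1-r}$.

Wherever the answer is known, it is much larger than this. We have $\gap(2) = 1$~\cite{BCK20}, and an $\OR_r$-free \emph{Boolean} predicate has non-redundancy $O(n^{r-1})$ in every arity~\cite{CJP20,KPS25}. Over general domains, Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW25} found a ternary predicate with non-redundancy $\Theta(n^{5/2})$, which can be padded to any larger arity. To our knowledge, the best bounds for $r \ge 3$ have therefore been
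\[
    2^{1-r} \le \gap(r) \le 1/2.
\]
In particular, it was not known whether the gap tends to zero.

The exponent $2^{1-r}$ comes from the \emph{box problem} of Erd\H{o}s~\cite{Erd64}, which asks how many edges an $r$-uniform hypergraph can have without containing the complete $r$-partite hypergraph $K_{2,\hdots,2}$. A non-redundant instance of an $\OR_r$-free predicate contains no such box. Box-free hypergraphs with $n^{r-O(r2^{-r})}$ edges exist (see \cite{CPZ21}), and for $r=3$ the bound of Erd\H{o}s was recently shown to be tight~\cite{Men26}. The box problem has also been recast in the language of conditional non-redundancy~\cite{BGJLW25}. However, the direct way to turn a box-free hypergraph into a non-redundant instance uses its vertices as domain elements, so the predicate changes with $n$. To bound $\gap(r)$ we need a single finite predicate. Informally, each edge must come with a coloring of the vertices by $O_r(1)$ colors, such that no box through that edge appears even after vertices of the same color are identified.

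\subsection{Our Contributions}

Our main result is that the exponential decay in Carbonnel's theorem is necessary. Throughout, let $\rho := 2\sqrt{2}-2 = 0.828\hdots$

\begin{theorem}\label{thm:main}
For every $r \ge 3$, there is an $\OR_r$-free predicate $R$ of arity $r$ over a finite domain such that $\NRD(R,n) = \Omega_r(n^{r-\delta_r})$, where $\delta_r = O(r^3\rho^r)$. Consequently,
\[
    2^{1-r} \le \gap(r) \le O(r^3\rho^r), \qquad\text{and so}\qquad \gap(r) = 2^{-\Theta(r)}.
\]
\end{theorem}

We do not determine the base of the exponential, and our domain grows with $r$ (but not with $n$). Theorem~\ref{thm:main} is informative only when $r$ is fairly large, so we give a separate construction for small arities.

\begin{theorem}\label{thm:det}
For every $r \ge 3$, there is an $\OR_r$-free predicate $R$ of arity $r$ over a finite domain such that $\NRD(R,n) = \Omega_r(n^{r-1/(r-1)})$.
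\end{theorem}

This recovers the exponent $5/2$ for $r=3$ and improves on $r-1/2$ for all $r \ge 4$.

By the theorem of~\cite{BG25}, Theorem~\ref{thm:main} shows that the gap in the dichotomy for CSP sparsification is also $2^{-\Theta(r)}$ (Corollary~\ref{cor:spr}). A kernel may rewrite its input arbitrarily, so lower bounds for kernels need a further argument. Our instances have enough structure to supply one.

\begin{theorem}\label{thm:kernel}
For every sufficiently large $r$, there is a finite constraint language $\Gamma$ of maximum arity $r$ such that $\CSP(\Gamma)$ is NP-complete and has a kernel with $O(n^{r-2^{1-r}})$ constraints, but has no compression into $O(n^{r-0.83^r})$ bits unless $\collapse$.
\end{theorem}

\paragraph*{Techniques.}
In the proof of Theorem~\ref{thm:main}, the vertices are random subsets of a ground set of size $O(\log n)$. Roughly, a tuple of $s = r-1$ sets is an edge if it covers every point at least $k \approx 0.15s$ times. A typical point is covered about $s/2$ times, so the requirement fails at a given point with probability exponentially small in $s$. This makes the hypergraph very dense.

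Now fix an edge, and consider the points covered by exactly the sets in positions $T$, where $|T| = 2k-1$. If we replace these sets and still have an edge, then a majority of the new sets contains each such point. So the new sets have average density above $1/2$ on this cell of the Venn diagram. A box would require this for every $T$ at once, whereas a random set has density close to $1/2$ on a large union of cells. The argument looks only at the approximate density of each set in each cell, and that takes boundedly many colors to record.

Two older ideas are related to this construction. Grolmusz's multiparty protocol for generalized inner product~\cite{Gro94} exploits the fact that excluding a column pattern from a matrix with $s$ rows is exponentially cheap. Playing a covering condition against a bound on intersections is the standard argument for cover-free families~\cite{EFF85}. To pass from arity $s$ to an $\OR_{s+1}$-free predicate, we use a product construction from~\cite{BGJLW25,BGP26}.

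\subsection{Outline}
Section~\ref{sec:prelim} gives definitions and reduces our task to a problem about conditional non-redundancy. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:det} in Section~\ref{sec:det}. Section~\ref{sec:apps} treats sparsification and kernelization, and Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

A \emph{predicate} of \emph{arity} $r$ is a set $R \subseteq D^r$, where the \emph{domain} $D$ is finite. An \emph{instance} of $\CSP(R)$ is a pair $(V,E)$ with $E \subseteq V^r$. We refer to the elements of $V$ as variables or vertices, and to those of $E$ as constraints or edges. For a map $\psi : V \to D$ and $e = (v_1,\hdots,v_r)$, we write $\psi(e) := (\psi(v_1),\hdots,\psi(v_r))$, and we say that $\psi$ \emph{satisfies} $e$ if $\psi(e) \in R$. Constants in asymptotic notation in $n$ may depend on the predicate.

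\begin{definition}
An instance $(V,E)$ of $\CSP(R)$ is \emph{non-redundant} if every $e \in E$ has a \emph{witness}, that is, a map $\psi_e : V \to D$ which violates $e$ and satisfies all of $E \setminus \{e\}$. The largest size $|E|$ of a non-redundant instance with $|V| = n$ is denoted by $\NRD(R,n)$.
\end{definition}

Adding unused variables shows that $\NRD(R,n)$ is non-decreasing in $n$.

\subsection{Boxes and Carbonnel's Dichotomy}

A \emph{box} in $A^r$ is a product of $r$ two-element subsets of $A$. Thus $R \subseteq D^r$ is $\OR_r$-free exactly when no box in $D^r$ has precisely one point outside $R$. We use the following two results.

\begin{theorem}[Erd\H{o}s \cite{Erd64}]\label{thm:erdos}
If $|V| = n$ and $E \subseteq V^r$ contains no box, then $|E| = O_r(n^{r-2^{1-r}})$.
\end{theorem}

\begin{theorem}[Carbonnel \cite{Car22}]\label{thm:carbonnel}
Let $R \subseteq D^r$ with $r \ge 2$. If $R$ is $\OR_r$-free, then $\NRD(R,n) = O(n^{r-2^{1-r}})$. Otherwise, $\NRD(R,n) = \Theta(n^r)$.
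\end{theorem}

\subsection{Conditional Non-redundancy}

Our domains have two distinguished elements, $\star$ and $\circ$. The \emph{support} of $a \in D^s$ is $\supp(a) := \{i \in [s] : a_i \neq \star\}$. A box through $\star^s$ has the form $\prod_{i=1}^s \{\star, b_i\}$ with every $b_i \ne \star$, and it has exactly one point with each possible support.

\begin{definition}
A predicate $Q \subseteq D^s$ is \emph{$\star$-box-free} if it contains $\star^s$ but contains no box through $\star^s$.
\end{definition}

The next definition is a special case of conditional non-redundancy~\cite{BG25}.

\begin{definition}
Let $\star^s \in Q \subseteq D^s$ and $Q^* := Q \setminus \{\star^s\}$. A pair $(V,E)$ with $E \subseteq V^s$ is a \emph{conditionally non-redundant} instance of $\CSP(Q^* \mid Q)$ if for every $e \in E$ there is a map $\psi_e : V \to D$ with $\psi_e(e) = \star^s$ and $\psi_e(f) \in Q^*$ for all $f \in E \setminus \{e\}$.
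\end{definition}

To obtain an ordinary predicate, we add one coordinate and set
\[
    R_Q := \bigl(Q \times \{\star,\circ\}\bigr) \setminus \{\star^{s+1}\}.
\]
This product construction was introduced in~\cite{BGJLW25} and stated for general pairs of predicates by Brakensiek, Guruswami, and Putterman~\cite{BGP26}. Part (2) below is their lower bound, and we include its short proof.

\begin{proposition}\label{prop:lift}
Let $Q \subseteq D^s$ be $\star$-box-free, where $s \ge 1$.
\begin{enumerate}[label=(\arabic*)]
\item The predicate $R_Q$ is $\OR_{s+1}$-free.
\item If $(V,E)$ is a conditionally non-redundant instance of $\CSP(Q^* \mid Q)$, then for every $n \ge 1$ we have $\NRD(R_Q, |V|+n) \ge n|E|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), suppose that a box $B \times \{c,d\}$, with $B$ a box in $D^s$, has exactly one point outside $R_Q$. If $c \notin \{\star,\circ\}$, then all $2^s \ge 2$ points of $B \times \{c\}$ lie outside $R_Q$. The same holds for $d$, so $\{c,d\} = \{\star,\circ\}$. If some $a \in B$ lies outside $Q$, then both $(a,\star)$ and $(a,\circ)$ lie outside $R_Q$. Hence $B \subseteq Q$, and the missing point must be $\star^{s+1}$. Then $B$ is a box through $\star^s$ contained in $Q$, a contradiction.

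For (2), let $Z$ be a set of $n$ new variables, and take the constraints $E \times Z$. Given $(e,z)$, extend $\psi_e$ by sending $z$ to $\star$ and the rest of $Z$ to $\circ$. Every constraint is mapped into $Q \times \{\star,\circ\}$, and only $(e,z)$ is mapped to $\star^{s+1}$.
\end{proof}

\section{An Exponentially Small Gap}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Fix integers $s \ge 2$ and $k \ge 1$ such that $t := 2k-1 \le s$. Let $\cT$ be the family of $t$-element subsets of $[s]$, and put
\begin{equation}\label{eq:params}
    M := \binom{s-1}{t-1}, \qquad K := \sum_{j=0}^{k-1}\binom{s}{j}, \qquad N := 2^s-K, \qquad \delta := \frac{8t^2K}{M}.
\end{equation}
Each $i \in [s]$ lies in $M$ members of $\cT$, and $N$ counts the subsets of $[s]$ of size at least $k$. We first define a predicate, then construct instances with about $n^{s-\delta}$ edges, and finally choose $k$ so that $\delta$ is small.

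\subsection{The Predicate}

A \emph{profile} is a function $a : \cT \to \{0,1,\hdots,4t\}$. The domain $D$ consists of all profiles together with $\star$ and $\circ$. For $i \in [s]$, a profile $a$ is \emph{$i$-light} if
\[
    \sum_{T \in \cT,\ T \ni i} a(T) < 4kM.
\]

\begin{definition}\label{def:Q}
Let $Q \subseteq D^s$ consist of the tuples $(a_1,\hdots,a_s)$ satisfying both of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item Each $a_i$ is either $\star$ or an $i$-light profile.
\item If the support $T$ of the tuple has size exactly $t$, then $\sum_{i \in T} a_i(T) \ge 4kt$.
\end{enumerate}
\end{definition}

Note that $D$ and $Q$ depend only on $s$ and $k$.

\begin{lemma}\label{lem:boxfree}
The predicate $Q$ is $\star$-box-free.
\end{lemma}

\begin{proof}
The tuple $\star^s$ has empty support, so it lies in $Q$. Suppose that $\prod_i \{\star,b_i\} \subseteq Q$ with every $b_i \neq \star$. By (a), each $b_i$ is an $i$-light profile. Apply (b) to the point of the box with support $T$, and sum over all $T \in \cT$. This gives
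\[
    4kt\binom{s}{t} \le \sum_{T \in \cT}\ \sum_{i \in T} b_i(T) = \sum_{i=1}^s\ \sum_{T \in \cT,\ T \ni i} b_i(T) < 4kMs.
\]
This is a contradiction, because $Ms = t\binom{s}{t}$.
\end{proof}

\subsection{Lower Bounding the Conditional Non-redundancy}\label{subsec:instance}

\begin{lemma}\label{lem:instance}
For every $n \ge 2$, there is a conditionally non-redundant instance of $\CSP(Q^* \mid Q)$ with $sn$ vertices and $\Omega\bigl(n^{s-\delta}/(\log n)^{N}\bigr)$ edges.
\end{lemma}

We begin with the construction. Let
\[
    \ell := \left\lceil \frac{8t^2 \ln(2sn)}{M} \right\rceil \qquad\text{and}\qquad m := N\ell,
\]
so that $m = O(\log n)$. Let $V = V_1 \sqcup \cdots \sqcup V_s$ with $|V_i| = n$. Each vertex $v$ receives a \emph{label} $X(v) \subseteq [m]$, to be chosen below. A tuple $e = (x_1,\hdots,x_s) \in V_1 \times \cdots \times V_s$ partitions $[m]$ into the \emph{cells}
\[
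    C_S(e) := \bigl\{j \in [m] : \{i \in [s] : j \in X(x_i)\} = S\bigr\}, \qquad S \subseteq [s].
\]
For $i \in [s]$, let $W_i(e)$ be the union of the cells $C_T(e)$ over all $T \in \cT$ containing $i$. We let $E$ be the set of tuples $e$ with the following two properties.
\begin{enumerate}[label=(E\arabic*)]
\item We have $|C_S(e)| = \ell$ whenever $|S| \ge k$, and $C_S(e) = \emptyset$ whenever $|S| < k$.
\item For every $i \in [s]$ and $u \in V_i \setminus \{x_i\}$, we have $|X(u) \cap W_i(e)| \le \bigl(\frac12+\frac{1}{4t}\bigr)M\ell$.
\end{enumerate}
By (E1), the labels of an edge cover each point of $[m]$ at least $k$ times. Since $t \ge k$, property (E1) also gives $|W_i(e)| = M\ell$.

Lemma~\ref{lem:instance} follows at once from the next two claims.

\begin{claim}\label{clm:witness}
For any choice of labels, $(V,E)$ is a conditionally non-redundant instance of $\CSP(Q^* \mid Q)$.
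\end{claim}

\begin{claim}\label{clm:count}
For some choice of labels, $|E| = \Omega\bigl(n^{s-\delta}/(\log n)^N\bigr)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:witness}]
Fix $e = (x_1,\hdots,x_s) \in E$. Set $\psi_e(x_i) := \star$ for each $i$. For every other vertex $u$, let $\psi_e(u)$ be the profile
\begin{equation}\label{eq:witness}
    \psi_e(u)(T) := \left\lceil \frac{4t\,|X(u) \cap C_T(e)|}{\ell} \right\rceil, \qquad T \in \cT.
\end{equation}
Its values lie in $\{0,\hdots,4t\}$ because $|C_T(e)| = \ell$. An edge is mapped to $\star^s$ if and only if it equals $e$. It remains to show that $\psi_e(f) \in Q$ for every $f = (u_1,\hdots,u_s) \in E$.

We first check condition (a). If $u_i \neq x_i$, then (E2) for $e$ and the inequality $\lceil y \rceil < y+1$ give
\[
    \sum_{T \in \cT,\ T \ni i} \psi_e(u_i)(T) < \frac{4t\,|X(u_i) \cap W_i(e)|}{\ell} + M \le (2t+1)M + M = 4kM.
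\]
So $\psi_e(u_i)$ is $i$-light.

For condition (b), the support of $\psi_e(f)$ is $T := \{i : u_i \neq x_i\}$. Suppose that $|T| = t$, and let $j \in C_T(e)$. For $i \notin T$ we have $u_i = x_i$, and $j \notin X(x_i)$ by the definition of the cell. On the other hand, (E1) for $f$ says that $j$ lies in at least $k$ of the labels $X(u_1),\hdots,X(u_s)$. Hence $j \in X(u_i)$ for at least $k$ indices $i \in T$. Summing over the $\ell$ points of $C_T(e)$, we get
\[
    \sum_{i \in T} |X(u_i) \cap C_T(e)| \ge k\ell.
\]
By \eqref{eq:witness}, it follows that $\sum_{i \in T}\psi_e(u_i)(T) \ge 4kt$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:count}]
Choose the labels independently and uniformly at random, and fix a tuple $e = (x_1,\hdots,x_s)$. The sets $\{i : j \in X(x_i)\}$, for $j \in [m]$, are independent uniformly random subsets of $[s]$. So (E1) holds with probability $2^{-sm} \cdot m!/(\ell!)^N$. The number $m!/(\ell!)^N$ is the largest of at most $(m+1)^N$ multinomial coefficients which sum to $N^m$. Since $2^s/N = 1+K/N \le \exp(K/N)$, we obtain
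\[
    \Pr[\text{(E1)}] \ge \frac{(N/2^s)^m}{(m+1)^N} \ge \frac{\exp(-K\ell)}{(m+1)^N} \ge \frac{\exp(-K)\,(2sn)^{-\delta}}{(m+1)^N},
\]
where the last step uses $\ell \le 8t^2\ln(2sn)/M+1$.

Now condition on any labels of $x_1,\hdots,x_s$ for which (E1) holds. This fixes the sets $W_i(e)$, each of size $M\ell$, and leaves all other labels uniformly random. By Hoeffding's inequality, a given vertex $u$ violates the bound in (E2) with probability at most
\[
    \exp\left(-\frac{2M\ell}{(4t)^2}\right) = \exp\left(-\frac{M\ell}{8t^2}\right) \le \frac{1}{2sn}.
\]
There are fewer than $sn$ such vertices, so (E2) holds with conditional probability at least $1/2$.

Summing over the $n^s$ tuples and using $m = O(\log n)$, we see that the expectation of $|E|$ is $\Omega\bigl(n^{s-\delta}/(\log n)^N\bigr)$. Some choice of labels attains at least the expectation.
\end{proof}

\subsection{Choosing the Parameters}

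\begin{lemma}\label{lem:params}
Let $\lambda := 1-1/\sqrt2$ and $k := \lceil \lambda s/2 \rceil$. Then $t = 2k-1 \le s$ for all $s \ge 2$, and the quantity $\delta$ in \eqref{eq:params} is $O(s^3\rho^s)$.
\end{lemma}

\begin{proof}
We have $|t-\lambda s| \le 1$ and $\lambda s+1 \le s$, so $t \le s$. Let $H$ be the binary entropy function. Since $k-1 < \lambda s/2$, the standard entropy estimates for binomial coefficients give
\[
    K \le 2^{sH(\lambda/2)} \qquad\text{and}\qquad M = \frac{t}{s}\binom{s}{t} \ge \frac{t}{s}\cdot\frac{2^{sH(t/s)}}{s+1} = \Omega\left(\frac{2^{sH(\lambda)}}{s}\right).
\]
The last step uses that $H$ is Lipschitz near $\lambda$. Therefore $\delta = O\bigl(s^3\, 2^{-s(H(\lambda)-H(\lambda/2))}\bigr)$. Finally, $(1-\lambda)^2 = \lambda(2-\lambda) = 1/2$, so
\[
    2^{H(\lambda)-H(\lambda/2)} = \frac{1-\lambda/2}{1-\lambda}\left(\frac{(1-\lambda)^2}{\lambda(2-\lambda)}\right)^{\lambda/2} = \frac{1+\sqrt2}{2} = \frac{1}{\rho}. \qedhere
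\]
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s := r-1$, take $k$ from Lemma~\ref{lem:params}, and let $R := R_Q$. By Lemma~\ref{lem:boxfree} and Proposition~\ref{prop:lift}(1), $R$ is $\OR_r$-free. By Lemma~\ref{lem:instance} and Proposition~\ref{prop:lift}(2),
\[
    \NRD(R, rn) = \Omega\bigl(n^{r-\delta}/(\log n)^N\bigr) = \Omega(n^{r-2\delta}).
\]
By monotonicity, $\NRD(R,n) = \Omega(n^{r-\delta_r})$ for $\delta_r := 2\delta = O(r^3\rho^r)$. The lower bound on $\gap(r)$ is Theorem~\ref{thm:carbonnel}.
\end{proof}

\section{Small Arities}\label{sec:det}

We now prove Theorem~\ref{thm:det}. Let $s := r-1 \ge 2$. The edges of our instance will be the $s \times s$ matrices of determinant one, so it will have $\Omega(n^{s-1/s})$ edges. Explicit box-free hypergraphs of this density are known, due to Katz, Krop, and Maggioni~\cite{KKM02} for $s=3$ and to Gordeev~\cite{Gor23} in general. The additional property we need is that the witnesses use boundedly many colors.

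\subsection{The Predicate}

The domain $D$ consists of $\star$, $\circ$, a further symbol $\bot$, and the nonempty subsets of $[s]$. Let $Q_{\det} \subseteq D^s$ consist of the tuples $(a_1,\hdots,a_s)$ satisfying the following conditions, where $T$ denotes the support of the tuple.
\begin{enumerate}[label=(\alph*)]
\item Each $a_i$ is $\star$, $\bot$, or a nonempty subset of $[s] \setminus \{i\}$.
\item If $T = \{i\}$, then $a_i \neq \bot$.
\item If $|T| \ge 2$ and no $a_i$ equals $\bot$, then the arcs $\{(i,j) : i \in T,\ j \in a_i \cap T\}$ are not exactly the arcs of a directed cycle through all of $T$.
\end{enumerate}

\begin{lemma}\label{lem:detbox}
The predicate $Q_{\det}$ is $\star$-box-free.
\end{lemma}

\begin{proof}
Clearly $\star^s \in Q_{\det}$. Suppose that $\prod_i\{\star,b_i\} \subseteq Q_{\det}$ with every $b_i \ne \star$. By (a) and (b), each $b_i$ is a nonempty subset of $[s] \setminus \{i\}$. The digraph on $[s]$ with arcs $(i,j)$ for $j \in b_i$ has no loops and no sinks, so it contains a directed cycle of length at least two. Let $T$ be the vertex set of a shortest one. Any further arc inside $T$ would create a shorter cycle. Hence the point of the box with support $T$ violates (c).
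\end{proof}

\subsection{Lower Bounding the Conditional Non-redundancy}

\begin{lemma}\label{lem:detinstance}
For every prime power $q$, there is a conditionally non-redundant instance of $\CSP(Q_{\det}^* \mid Q_{\det})$ with $sq^s$ vertices and at least $q^{s^2-1}/2$ edges.
\end{lemma}

\begin{proof}
Let $V_1,\hdots,V_s$ be disjoint copies of $\F_q^s$, and let $E$ be the set of $(x_1,\hdots,x_s) \in V_1 \times \cdots \times V_s$ with $\det(x_1,\hdots,x_s) = 1$. Then
\[
    |E| = q^{s^2-1}\prod_{j=2}^s (1-q^{-j}) \ge q^{s^2-1}/2.
\]

Fix $e = (x_1,\hdots,x_s) \in E$, which is a basis of $\F_q^s$. Write each $u \in V_i$ as $u = \sum_j c_jx_j$, and set
\[
    \psi_e(u) := \begin{cases}
        \star & \text{if } u = x_i,\\
        \bot & \text{if } c_i \neq 1,\\
        \{j \neq i : c_j \neq 0\} & \text{otherwise.}
    \end{cases}
\]
The set in the last case is nonempty, and $e$ is the only edge mapped to $\star^s$.

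Let $f = (u_1,\hdots,u_s) \in E$, write $u_i = \sum_j c_{ij}x_j$, and let $T$ be the support of $\psi_e(f)$. Condition (a) holds by construction. Since $e$ and $f$ both have determinant one, so does the matrix $(c_{ij})$. Its rows outside $T$ agree with those of the identity matrix, so its principal minor on $T$ equals one.

If (b) failed, this minor would be $c_{ii} \neq 1$. If (c) failed, the submatrix on $T$ would have ones on the diagonal, and its other nonzero entries would be exactly those on a cycle through $T$. Only the identity permutation and this cycle would contribute to the minor. The minor would then be $1 \pm \pi$, where $\pi \ne 0$ is the product of the entries on the cycle. Both cases are impossible, so $\psi_e(f) \in Q_{\det}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $R := R_{Q_{\det}}$, which is $\OR_r$-free by Lemma~\ref{lem:detbox} and Proposition~\ref{prop:lift}(1). Given a large $n$, let $q$ be the largest power of two with $rq^s \le n$. By Lemma~\ref{lem:detinstance} and Proposition~\ref{prop:lift}(2),
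\[
    \NRD(R,n) \ge q^s \cdot q^{s^2-1}/2 = \Omega(n^{s+1-1/s}). \qedhere
\]
\end{proof}

\section{Consequences for Sparsification and Kernelization}\label{sec:apps}

\subsection{Sparsification}

An \emph{$\eps$-sparsifier} of an unweighted instance of $\CSP(P)$ is a nonnegative weighting of its constraints such that, for every assignment, the weight of the satisfied constraints is within a factor $1\pm\eps$ of their number. Its size is the number of nonzero weights. Let $\SPR(P,n,\eps)$ be the least size that suffices for every instance on $n$ variables.

\begin{theorem}[Brakensiek and Guruswami \cite{BG25}]\label{thm:BG}
Let $\emptyset \neq P \subsetneq D^r$ and $\overline{P} := D^r \setminus P$. For every $\eps \in (0,1)$,
\[
    \NRD(\overline{P},n) \le \SPR(P,n,\eps) \le O\bigl(\NRD(\overline{P},n)\,(r\log n)^6/\eps^2\bigr).
\]
\end{theorem}

Combining this with Theorem~\ref{thm:carbonnel}, they showed that $\SPR(P,n,\eps)$ is either $\Omega(n^r)$ or $\widetilde{O}_\eps(n^{r-2^{1-r}})$. Taking $P$ to be the complement of the predicate in Theorem~\ref{thm:main} gives the following.

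\begin{corollary}\label{cor:spr}
For every $r \ge 3$, there is a predicate $P$ of arity $r$ such that, for every fixed $\eps \in (0,1)$, we have $\SPR(P,n,\eps) = o(n^r)$ and $\SPR(P,n,\eps) = \Omega(n^{r-\delta_r})$, where $\delta_r = O(r^3\rho^r)$.
\end{corollary}

\subsection{Kernelization}

For a finite set $\Gamma$ of predicates over a common domain, an instance of $\CSP(\Gamma)$ may use any of them, and the task is to decide whether all constraints can be satisfied. A \emph{kernel} is a polynomial-time algorithm that outputs an equisatisfiable instance. A \emph{compression into $g(n)$ bits} is a polynomial-time algorithm that maps each instance on $n$ variables to a string of length at most $g(n)$, which lies in some fixed language $L$ if and only if the instance is satisfiable.

We follow the usual composition method for lower bounds. Kernel bounds with fractional exponents were obtained for other constraint languages in~\cite{BGJLW25}. The next lemma is due to Fortnow and Santhanam~\cite{FS11} and Dell and van Melkebeek~\cite{DvM14}. Our labels are chosen non-constructively, so we prove the version for circuits. We view a 3-CNF formula on $\nu$ variables as a subset of the $O(\nu^3)$ possible clauses.

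\begin{lemma}\label{lem:FS}
Let $L$ be a language. Suppose that for every large $\nu$ there are an integer $\tau \ge 1$ and a circuit, with $\tau$ and the circuit size polynomial in $\nu$, which behave as follows. The circuit maps each $\tau$-tuple of 3-CNF formulas on $\nu$ variables to a string of length at most $\tau$, and this string lies in $L$ if and only if one of the formulas is satisfiable. Then $\collapse$.
\end{lemma}

\begin{proof}
Say that a string $w$ \emph{covers} a formula if the formula occurs in a tuple mapped to $w$. Let $U$ be a nonempty set of unsatisfiable formulas. There are at most $4^\tau$ possible outputs, so some $w \notin L$ is the image of at least $(|U|/4)^\tau$ tuples in $U^\tau$. This $w$ covers at least $|U|/4$ members of $U$. Since there are $2^{O(\nu^3)}$ formulas, repeating this step yields $O(\nu^3)$ strings outside $L$ which cover all unsatisfiable formulas. They cover no satisfiable formula. With these strings and the circuit as advice, one certifies that a formula is unsatisfiable by exhibiting a suitable tuple.
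\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $Q$, $R = R_Q$ and $\delta$ be as in the proof of Theorem~\ref{thm:main}, with $r \ge 4$ large enough that $\delta < 0.83^r$. Let $\Gamma$ consist of $R$ and all ternary predicates over its domain $D$. Then $\CSP(\Gamma)$ contains 3-SAT, so it is NP-complete.

\emph{The kernel.} This is the argument behind Theorem~\ref{thm:carbonnel}. After removing duplicates, there are $O(n^3)$ ternary constraints. As long as the $R$-constraints contain a box, delete one constraint of that box. This does not change the set of solutions. Indeed, suppose that $\psi$ satisfies the other $2^r-1$ constraints of the box. If $\psi$ agrees on the two variables in some coordinate of the box, then the deleted constraint has the same image as one of the others. Otherwise, $\psi$ maps the box bijectively onto a box in $D^r$, and the deleted constraint is satisfied because $R$ is $\OR_r$-free. The process runs in polynomial time, and by Theorem~\ref{thm:erdos} it leaves $O(n^{r-2^{1-r}})$ constraints.

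\emph{The lower bound.} Suppose that $\CSP(\Gamma)$ has a compression whose size has exponent $\alpha := r-0.83^r$. Since $\alpha < r-\delta$, we can fix an integer $b$ with $\alpha(1+3/b) < r-\delta$. Given $\nu$, let $n := \nu^b$. Take the instance $(V,E)$ of Section~\ref{subsec:instance}, with the labels from Claim~\ref{clm:count}, and let $Z$ be a set of size $n$. Put $\tau := |E \times Z|$, so that $n^{r-\delta-o(1)} \le \tau \le n^r$. We combine $\tau$ formulas $\Phi_{f,y}$ on $\nu$ variables, indexed by $(f,y) \in E \times Z$, into one instance of $\CSP(\Gamma)$.

Consider a Boolean circuit whose input encodes a tuple $e \in V_1 \times \cdots \times V_s$, an element $z \in Z$, and a truth assignment $\sigma \in \{0,1\}^\nu$. It rejects invalid encodings, and it does the following.
\begin{enumerate}
\item It checks that $e$ satisfies (E1) and (E2), that is, $e \in E$.
\item For each $v \in V$, it outputs the value $\psi_e(v) \in D$ defined in Claim~\ref{clm:witness}.
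\item For each $y \in Z$ and each possible clause $c$, it outputs $\star$ if $y = z$ and $\sigma$ falsifies $c$, and $\circ$ otherwise.
\end{enumerate}
The labels have $O(\log n)$ bits each and are hard-wired. Looking up the labels of $e$ takes $n(\log n)^{O(1)}$ gates. After that, each vertex needs only $(\log n)^{O(1)}$ gates for steps 1 and 2. So the circuit has $\nu^3 n(\log n)^{O(1)} = n^{1+3/b+o(1)}$ gates of fan-in two.

Identify two elements of $D$ with the Boolean values. Using ternary constraints and $O(1)$ variables per input, gate and output, we require that the circuit is evaluated correctly and accepts. We also force a variable $v$, for each $v \in V$, and a variable $y^c$, for each pair $(y,c)$, to equal the corresponding output. Finally, for every $(f,y) \in E \times Z$ and every clause $c \in \Phi_{f,y}$, we add the $R$-constraint $(f,y^c)$.

The solutions of the ternary constraints correspond to the triples $(e,z,\sigma)$ with $e \in E$ and $z \in Z$. By Claim~\ref{clm:witness}, such a solution maps every $(f,y^c)$ into $Q \times \{\star,\circ\}$. The image is $\star^r$ exactly when $(f,y) = (e,z)$ and $\sigma$ falsifies $c$. So all $R$-constraints hold if and only if $\sigma$ satisfies $\Phi_{e,z}$. Thus the instance is satisfiable if and only if one of the formulas is.

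The instance has $n^{1+3/b+o(1)}$ variables. By the choice of $b$, its compression has length at most $\tau$ once $\nu$ is large. Building and compressing the instance can be done by a circuit of size polynomial in $\nu$, so Lemma~\ref{lem:FS} gives $\collapse$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that the gap below $n^r$ in the non-redundancy of arity-$r$ predicates is $2^{-\Theta(r)}$. Over general domains, then, the savings guaranteed by the absence of $\OR_r$ are exponentially smaller than in the Boolean case.

Three questions remain. First, does $\gap(r)^{1/r}$ converge, and to what? Our bounds place any limit between $1/2$ and $2\sqrt2-2$. Second, what happens in small arities? We now have $1/4 \le \gap(3) \le 1/2$ and $1/8 \le \gap(4) \le 1/3$. Third, the domain in Theorem~\ref{thm:main} has size doubly exponential in $r$. If the domain is fixed, say $|D| = 3$, is the gap bounded away from zero as the arity grows?

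\end{document}
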